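\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{An emergent cosmological constant in an inhomogeneous universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friction against Planckian granularity has been proposed as the origin of the cosmological constant, under an integrability assumption on the dissipation current. We show that this assumption forbids density perturbations, and we remove it. Requiring the total dissipated power to be unchanged selects a unique completion of the model, which has no new parameter and a causal, well-posed initial value problem. The dark energy then smooths itself out: its linear fluctuations obey a bound that falls as the inverse scale factor, uniformly in wavelength. We also compute the current for arbitrary mass and temperature, which eliminates the cutoff used in earlier estimates. The standard model gives $\Lambda\approx2\times10^{3}\,\alpha\,\Lambda_{\rm obs}$, so the friction coupling must be $\alpha\approx5\times10^{-4}$ rather than of order one.
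\end{abstract}

\maketitle

Two facts about dark energy call for an explanation. It lies some 120 orders of magnitude below the Planck density and, as far as we can tell, it is the same everywhere. If $\Lambda$ is a constant of nature the second fact comes for free. If $\Lambda$ was produced by a local process in a medium full of sound waves, its uniformity has to be derived along with its size.

Perez, Sudarsky and Bjorken \cite{PSB,PS} proposed such a process. Massive spinning particles lose energy to the discrete structure of spacetime, and in unimodular gravity the loss accumulates as a cosmological term \cite{JPS}. With a coupling $\alpha$ and an electroweak transition placed at $100\GeV$, the most detailed estimate is $\Lambda\approx4\alpha\Lambda_{\rm obs}$ \cite{PS}. That calculation, like the recent model with an explicit bath of defects \cite{PPR}, is carried out in an exactly homogeneous universe. There the integrability condition that unimodular gravity imposes on the dissipation current holds by symmetry.\footnote{A possible failure of integrability on short scales was anticipated in \cite{JPS}. Cosmological perturbations \cite{dCWE} and the initial value problem \cite{HB} have been studied for currents that are taken from the outset to be gradients. We know of no earlier consistent treatment of a non-integrable microscopic current.}

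We shall see that for the proposed force the condition fails as soon as there are density perturbations. Mechanics suggests a remedy. A bead on a wire can be pushed in a direction the wire does not allow, and the wire then supplies a reaction that does no work. The same idea extends the model to inhomogeneous spacetimes. We then prove that the extended model is well posed and that it makes $\Lambda$ uniform, and finally we compute the value of $\Lambda$.

We use signature $(-+++)$, $\hbar=c=1$ and $\kappa=8\pi G=8\pi/m_p^2$. A particle of mass $m$, four-velocity $u^\mu$ and spin $s^\mu$, in a fluid of four-velocity $\xi^\mu$, is assumed to obey\footnote{The overall sign is that of \cite{PS}, for which energy is lost when $\bR>0$. As in \cite{PSB,PS}, spin is treated classically and $m$ is the mass generated by the Higgs field.}
\be\label{force}
u^\mu\nabla_\mu u^\nu=\alpha\,\frac{m}{m_p^2}\,{\rm sign}(s\cdot\xi)\,\bR\,s^\nu ,
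\ee
where $\bR$ is the scalar curvature and $\alpha>0$. Let $E$ and $p$ be the energy and momentum in the local frame of the fluid, and $s_\parallel$ the component of the rest-frame spin along the motion. Since $|s\cdot\xi|=|s_\parallel|\,p/m$ and $dt/d\tau=E/m$,
\be
\frac{dE}{dt}=-\alpha\,\frac{m^2}{m_p^2}\,\bR\,|s_\parallel|\,\frac pE .
\ee
The thermal average can be done without assuming $T\gg m$. For isotropic spins the mean of $|s_\parallel|$ is $|s|/2$. With $\epsilon=1$ for bosons and $\epsilon=-1$ for fermions,
\begin{gather}
\int\!\frac{d^3p}{(2\pi)^3}\frac{p/E}{e^{E/T}-\epsilon}
=\frac1{2\pi^2}\int_m^\infty\!\frac{(E^2-m^2)\,dE}{e^{E/T}-\epsilon}
=\frac{T^3}{\pi^2}F_\epsilon\Big(\frac mT\Big),\nonumber\\
F_\epsilon(x)=\sum_{n\ge1}\epsilon^{n+1}\,\frac{1+nx}{n^3}\,e^{-nx}.\label{F}
\end{gather}
Collisions conserve energy and momentum, and the spatial force averages to zero. Hence $\kappa$ times the force density on a plasma in local equilibrium is
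\be\label{j}
j_\mu=-\Gamma\,\xi_\mu,\qquad
\Gamma=\frac{8\alpha}{\pi}\,\frac{\bR\,T^5}{m_p^4}\,B,\qquad
B=\sum_i\frac{g_i|s_i|}{2}\,x_i^2F_{\epsilon_i}(x_i),
\ee
where species $i$ has $g_i$ states and $x_i=m_i/T$.\footnote{For one spin-$\frac12$ species with Boltzmann statistics and $T\gg m$, this gives $\Gamma=\alpha T\bR^2/(2m_p^2)$. The expression in \cite{PSB,PS} is larger by $4\pi$, because in the average following Eq.~(7) of \cite{PS} the area of the spin sphere is left out of the denominator. Our $\alpha$ is always the one in \eqref{force}.}

The trace-free Einstein equations of unimodular gravity can be written, with $\Lambda\equiv(\bR+\kappa\bT)/4$, as
\be\label{UG}
\bR_{\mu\nu}-\tfrac12\bR\,g_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa\bT_{\mu\nu},
\qquad J_\nu\equiv\kappa\nabla^\mu\bT_{\mu\nu}=\nabla_\nu\Lambda .
\ee
The second relation is the Bianchi identity, and it implies $dJ=0$. We treat the plasma as a perfect fluid without chemical potentials, with pressure $P(T)$, entropy density $\sigma=P_T$, energy density $\rho=\sigma T-P$ and sound speed given by $c_s^2=\sigma/(T\sigma_T)$. Subscripts $T$ and $\Lambda$ denote partial derivatives. Since $\bR=\kappa(\rho-3P)+4\Lambda$, the rate is a function $\Gamma(T,\Lambda)$. We take it to be smooth, and its precise form will matter only when we come to numbers.

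Put $V_\mu=T\xi_\mu$ and $h_{\mu\nu}=g_{\mu\nu}+\xi_\mu\xi_\nu$. Then $\bT_{\mu\nu}=\sigma\xi_\mu V_\nu+Pg_{\mu\nu}$, and the projections of its divergence are
\be\label{fluid}
\kappa T\,\nabla_\mu(\sigma\xi^\mu)=-\xi\cdot J,\qquad
\kappa\sigma\,\xi^\mu(dV)_{\mu\nu}=h_\nu{}^\mu J_\mu ,
\ee
where $(dV)_{\mu\nu}=\nabla_\mu V_\nu-\nabla_\nu V_\mu$.

The original model sets $J=j$, and this leaves almost no freedom. \emph{Suppose that $J=j$ in a region where $\Gamma\neq0$, and that at fixed $\Lambda$ the ratio $\Gamma/T$ is not constant on any interval of temperatures met there. Then the flow is irrotational and geodesic, and $T$ is constant on the hypersurfaces orthogonal to it.}

Indeed, $d\Lambda=-\Gamma\xi$ shows that $\xi$ is orthogonal to the level sets of $\Lambda$.\footnote{This first step is known for diffusion models \cite{Calogero} and for interacting vacuum energy \cite{Wands,Borges}. The rest of the argument excludes the density perturbations as well.} For any scalar $f$ one has
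\be
\xi^\mu[d(f\xi)]_{\mu\nu}=f\dot\xi_\nu+D_\nu f ,
\ee
where the dot is $\xi\cdot\nabla$ and $D_\nu=h_\nu{}^\mu\nabla_\mu$. The left side vanishes for $f=\Gamma$ because $dj=0$. It also vanishes for $f=T$, by \eqref{fluid}. Eliminating $\dot\xi_\nu$ gives $D_\nu(\Gamma/T)=0$. On a connected piece of a level set of $\Lambda$, the values of $T$ therefore fill an interval on which $\Gamma/T$ is constant. By hypothesis this interval is a point, so $D_\nu T=0$ and then $\dot\xi_\nu=0$.

The hypothesis holds for \eqref{j}, where $\Gamma/T$ rises from zero at the electroweak crossover and falls steeply afterwards. The comoving density contrast must then vanish, and by the Poisson equation so must the Bardeen potential. The model with $J=j$ has no room for the primordial fluctuations from which galaxies formed.

There must therefore be a reaction $k=J-j$ that makes the total current closed. To determine it, consider a globally hyperbolic spacetime with compact Cauchy surfaces (a torus larger than our horizon will do). Let $j$ and $J$ vanish to the past of one of them, before particles acquire mass. Our one new postulate is that the reaction delivers no net power:
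\be\label{nowork}
\int_\Sigma n^\mu k_\mu\,d\Sigma=0
\ee
for every spacelike Cauchy surface $\Sigma$, with unit normal $n^\mu$. However one slices spacetime, matter as a whole then loses energy at exactly the rate dictated by \eqref{force}. \emph{There is one and only one closed $J$ with this property. It is $J=d\Lambda$, where $\Lambda$ is the solution of}
\be\label{wave}
\Box\Lambda=\nabla^\mu j_\mu=-\nabla^\mu(\Gamma\xi_\mu)
\ee
\emph{that equals a constant $\Lambda_*$ at early times. If $dj=0$ everywhere, then $J=j$.}

To see this, note that every loop can be deformed into the early region where $J=0$. A closed $J$ is thus exact, and its potential is constant in that region. Now displace $\Sigma$ along its normal by $\varepsilon f$, with $f$ an arbitrary smooth function. By Gauss's theorem the integral in \eqref{nowork} changes by $\pm\varepsilon\int_\Sigma f\,\nabla^\mu k_\mu\,d\Sigma+O(\varepsilon^2)$. Hence $\nabla^\mu k_\mu=0$, which is \eqref{wave}, and this equation has a unique solution with the given past. Conversely, a divergence-free $k$ has the same flux through all Cauchy surfaces, and the flux vanishes initially. Finally, a closed $j$ meets all the requirements itself, so it coincides with $J$.\footnote{Equation \eqref{wave} is a retarded Lorentzian version of the Helmholtz--Hodge projection, which also fixes the pressure in an incompressible fluid. Calogero \cite{Calogero} found $\Box\Lambda=0$ in a model of velocity diffusion. There the wave equation is a consequence of $d\Lambda=j$, and the restriction $dj=0$ remains in force. Here the wave equation replaces $d\Lambda=j$.}

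It remains to check that \eqref{UG}, \eqref{fluid} and \eqref{wave} can be solved together. This is not immediate, because the source in \eqref{wave} contains derivatives of the fluid variables, and a direct energy estimate loses a derivative. The loss can be avoided because sound is slower than light. \emph{If $T>0$, $\sigma>0$ and $0<c_s<1$, then any smooth initial data for the geometry, $V$, $\Lambda$ and $n\cdot\nabla\Lambda$ that satisfy the usual Einstein constraints determine a solution for a finite time. The solution is unique up to diffeomorphisms, depends continuously on the data, and carries no signal outside the light cone.} No integrability condition is placed on the data.

We prove this by bringing the equations to symmetric hyperbolic form, in the covariant language of \cite{Geroch}. For $0<c\le1$ define
\begin{gather}
G_c^{\mu\nu}=h^{\mu\nu}-c^{-2}\xi^\mu\xi^\nu,\nonumber\\
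A_c^{\mu\alpha\beta}=c^{-2}\xi^\mu\xi^\alpha\xi^\beta+\xi^\mu h^{\alpha\beta}-\xi^\alpha h^{\mu\beta}-\xi^\beta h^{\mu\alpha},
\end{gather}
so that for any one-form $W$
\be\label{Aid}
A_c^{\mu\alpha\beta}\nabla_\mu W_\beta=-\xi^\alpha\,G_c^{\mu\nu}\nabla_\mu W_\nu+\xi^\mu(dW)_\mu{}^\alpha .
\ee
The tensor $A_c$ is symmetric in $\alpha\beta$. For a timelike covector with components $\ell_\mu=(1,\vec\ell\,)$ in the fluid frame,
\be\label{pos}
\ell_\mu A_c^{\mu\alpha\beta}W_\alpha W_\beta=c^{-2}W_0^2+|\vec W|^2-2W_0\,\vec\ell\cdot\vec W ,
\ee
which is positive definite because $c|\vec\ell\,|<1$. With $\theta=\nabla\cdot\xi$ one has $G_c^{\mu\nu}\nabla_\mu V_\nu=T\theta+\dot T/c^2$. For $c=c_s$ this equals $(T/\sigma)\nabla_\mu(\sigma\xi^\mu)$, so \eqref{fluid} becomes
\be\label{sys1}
A_{c_s}^{\mu\alpha\beta}\nabla_\mu V_\beta=\frac{1}{\kappa\sigma}\big(\xi^\alpha\xi^\beta+h^{\alpha\beta}\big)J_\beta .
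\ee
Now treat $J$ as an independent field obeying
\be\label{first}
\nabla^\mu(J_\mu+\Gamma\xi_\mu)=0,\qquad \xi^\mu(dJ)_{\mu\nu}=0,\qquad \dot\Lambda=\xi\cdot J .
\ee
The troublesome derivatives are the first two terms of $\nabla^\mu(\Gamma\xi_\mu)=\Gamma\theta+\Gamma_T\dot T+\Gamma_\Lambda\dot\Lambda$. Since $c_s\ne1$ they can be split as
\begin{gather}
\Gamma\theta+\Gamma_T\dot T=b\,G_1^{\mu\nu}\nabla_\mu V_\nu+\tilde b\,G_{c_s}^{\mu\nu}\nabla_\mu V_\nu,\nonumber\\
b=\frac{\Gamma/T-c_s^2\,\Gamma_T}{1-c_s^2},\qquad \tilde b=\frac\Gamma T-b .
\end{gather}
By \eqref{fluid}, both $G_{c_s}^{\mu\nu}\nabla_\mu V_\nu$ and $\xi^\mu(dV)_{\mu\nu}$ are equal to expressions without derivatives. Using \eqref{Aid}, the first two equations in \eqref{first} are therefore equivalent to
\be\label{sys2}
A_1^{\mu\alpha\beta}\big(\nabla_\mu J_\beta+b\,\nabla_\mu V_\beta\big)
=\Big[\Big(\Gamma_\Lambda-\frac{\tilde b}{\kappa\sigma}\Big)\xi^\alpha\xi^\beta+\frac{b}{\kappa\sigma}h^{\alpha\beta}\Big]J_\beta .
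\ee
Add $b$ times \eqref{sys2} to \eqref{sys1}. The matrix multiplying $\nabla_\mu(V,J)$ becomes
\be
\begin{pmatrix}A^\mu_{c_s}+b^2A^\mu_1&\ bA^\mu_1\\ bA^\mu_1&A^\mu_1\end{pmatrix}.
\ee
It is symmetric. Contracted with $\ell_\mu$, its quadratic form on a pair $(W,Z)$ is \eqref{pos} for $W$ with $c=c_s$, plus \eqref{pos} for $Z+bW$ with $c=1$. It is thus positive definite for every timelike $\ell$, whatever the size of $b$.

The equation for $\Lambda$ is a transport equation. In harmonic coordinates the Einstein equations are symmetric hyperbolic in $(g,\partial g)$ \cite{FM}, and they couple to the other fields only through undifferentiated unknowns. The full system is then quasilinear symmetric hyperbolic with smooth coefficients. Such systems are locally well posed in the Sobolev spaces $H^r$ with $r>5/2$ \cite{FM,Kato}, and positivity for all timelike $\ell$ confines propagation to the light cone. Lastly, choose $J=d\Lambda$ initially. By \eqref{first} the one-form $C=J-d\Lambda$ satisfies $\mathcal L_\xi C=i_\xi dC+d(i_\xi C)=0$, so it remains zero. Consequently $\kappa\bT_{\mu\nu}-\Lambda g_{\mu\nu}$ is conserved, the harmonic gauge propagates in the usual way, and the original equations hold.

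We can now ask whether the dark energy deserves to be called a constant. Consider scalar perturbations of an expanding flat FLRW metric
\be
ds^2=-dt^2+a^2d\vec x^2=a^2(-d\eta^2+d\vec x^2),
\ee
with a prime for $d/d\eta$ and $\cH=a'/a$. In the background $j$ is closed, so $k=0$ and $\dot\Lambda=\Gamma$, as in \cite{PSB}. Use slices orthogonal to $\xi$, on which $\xi_0=-a(1+N)$ and $\dot\xi_i=\partial_iN$, and consider a mode of comoving wavenumber $q>0$. To first order,
\be
k_i=\partial_i\delta\Lambda,\qquad
k_0=\delta\Lambda'-a\,(\Gamma N+\Gamma_T\,\delta T+\Gamma_\Lambda\,\delta\Lambda).
\ee
The second equation in \eqref{fluid} gives $N=-\delta T/T+\delta\Lambda/(\kappa\sigma T)$. Since $k$ vanishes in the background, $\nabla^\mu k_\mu=0$ reads $k_0'+2\cH k_0+q^2\delta\Lambda=0$. The vector $X=(\delta\Lambda,\,k_0/q)$, which is initially zero, therefore obeys
\begin{gather}\label{X}
X'=\begin{pmatrix}a\mu&q\\-q&\ -2\cH\end{pmatrix}X+\begin{pmatrix}S\\0\end{pmatrix},\\
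S=a\,(T\Gamma_T-\Gamma)\frac{\delta T}{T},\qquad \mu=\Gamma_\Lambda+\frac{\Gamma}{\kappa\sigma T}.\nonumber
\end{gather}
We are concerned with the dark energy made in the plasma, so we let $\Gamma$ go smoothly to zero at some low temperature such as $1\GeV$. From then on \eqref{X} is just $\Box\Lambda=0$, and it holds whatever the matter content.

\emph{Suppose that the total equation of state, including $\Lambda$, satisfies $w\ge0$ until the scale factor reaches a value $a_1$, after the friction has ended. Let $M=\int|\mu|\,dt$. Then for every $q$ and at all times}
\be\label{decay}
|\delta\Lambda(t)|\le\frac{4.4\,e^{\sqrt2M}}{\min\{a(t),a_1\}}
\int^t a\,|T\Gamma_T-\Gamma|\,\max\Big\{1,\frac{\cH^2}{q^2}\Big\}\Big|\frac{\delta T}{T}\Big|\,d\bar t .
\ee

For the proof, let $U(\eta,\bar\eta)$ be the propagator of \eqref{X} without the source. In each intermediate estimate $M$ stands for the integral over the interval concerned. The off-diagonal terms are antisymmetric and $\cH>0$, so at all times
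\be\label{U0}
\|U\|\le e^{M}.
\ee
While $w\ge0$, the relation $\cH'=-\frac12(1+3w)\cH^2$ shows that $\cH$ and $a\cH^2$ are non-increasing and that $|\cH^2+\cH'|\le-\cH'$.

Suppose first that $\cH(\bar\eta)\le q$. Set $Y=aLX$ with $L=\left(\begin{smallmatrix}1&0\\ \cH/q&1\end{smallmatrix}\right)$, so that $\|L^{\pm1}\|\le1.62$. The source-free equations become
\be
Y_1'=qY_2+a\mu Y_1,\qquad
Y_2'=-qY_1+\frac{\cH^2+\cH'}{q}\,Y_1+a\mu\frac{\cH}{q}Y_1 .
\ee
It follows that $(\ln|Y|)'\le-\cH'/(2q)+\sqrt2\,a|\mu|$, and the first term integrates to at most $1/2$. Since $1.62^2e^{1/2}<4.4$,
\be\label{U1}
\|U(\eta,\bar\eta)\|\le4.4\,e^{\sqrt2M}\,\frac{a(\bar\eta)}{a(\eta)} .
\ee
If instead $\cH(\bar\eta)>q$, let $\eta_q$ be the time at which $\cH=q$, or $\eta$ if that comes first. Use \eqref{U0} up to $\eta_q$ and \eqref{U1} afterwards. This gives \eqref{U1} with $a(\eta_q)$ in the numerator, and the monotonicity of $a\cH^2$ gives $a(\eta_q)\le a(\bar\eta)\cH(\bar\eta)^2/q^2$. Beyond $a_1$ use \eqref{U0} again. Inserting these estimates in $X=\int U\,(S,0)\,d\bar\eta$ proves \eqref{decay}.

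The factor $\cH^2/q^2$ is harmless, because the comoving temperature contrast is suppressed by just its inverse outside the horizon. For radiation with primordial curvature perturbation $\zeta$, the Bardeen potential is $\Phi=2\zeta(\sin z-z\cos z)/z^3$ with $z=q\eta/\sqrt3$, up to a conventional sign \cite{MFB}. The Poisson equation $4\,\delta T/T=-\frac23(q\eta)^2\Phi$ then gives
\be\label{rad}
\max\Big\{1,\frac{\cH^2}{q^2}\Big\}\Big|\frac{\delta T}{T}\Big|
=\max\Big\{1,\frac1{3z^2}\Big\}\Big|\frac{\sin z}{z}-\cos z\Big|\,|\zeta|\le1.07\,|\zeta| .
\ee
Long waves in $\Lambda$ are thus hardly produced, short ones redshift away, and a single $1/a$ bound covers both.

We turn to the value of the constant, which does not depend on the postulate \eqref{nowork}. Following \cite{PSB} we assume $\Lambda_*=0$, with $\rho$ and $P$ measured from the zero-temperature vacuum. The term $4\Lambda$ in $\bR$ and the cooling caused by the friction are both negligible. Define $\Delta=(\rho-3P)/T^4=T\,d(P/T^4)/dT$. Entropy conservation gives $dt=-m_p\,dT/(\gamma T^3)$ with $\gamma=3c_s^2\,(8\pi\rho/3T^4)^{1/2}$, and \eqref{j} yields
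\be\label{sum}
\Lambda=\frac{64\,\alpha}{m_p^5}\int\frac{\Delta\,B\,T^6}{\gamma}\,dT
=\frac{64\,\alpha}{m_p^5}\int\frac{B\,T^7}{\gamma}\;d\Big(\frac P{T^4}\Big).
\ee
The integral converges by itself and contains no adjustable temperature. The standard model crossover is at $T_c=159.5\pm1.5\GeV$ \cite{DR}, and $P/T^4$ rises from $10.91$ at $100\GeV$ \cite{LM} to $11.17$ at $140\GeV$ \cite{DR}. (The percent-level uncertainty of these two values is mostly a common normalization.)

These data alone show that $\alpha$ is small. Assume only that $\Delta\ge0$ and that, between $100$ and $140\GeV$, the top mass lies between $70$ and $175\GeV$, $c_s^2\le1/3$, and $\rho$ is below its massless ideal gas value. The last two conditions give $\gamma<17.2$. The function $F_{-}(x)$ is decreasing, while $x^2F_-(x)$ is increasing for $x\le1.75$.\footnote{From \eqref{F}, $dF_-/dx=-x\ln(1+e^{-x})$. The derivative of $x^2F_-$ has the sign of $2F_--x^2\ln(1+e^{-x})$. For $x\le1.75$ this exceeds $2F_-(1.75)-4e^{-2}>0.92-0.55$.} The top quark alone therefore gives $BT^7\ge3\cdot70^2\cdot100^5F_-(0.7)\GeV^7>1.14\times10^{14}\GeV^7$ on this interval. With $m_p^5=2.71\times10^{95}\GeV^5$ and $\Lambda_{\rm obs}=4.24\times10^{-84}\GeV^2$ \cite{Planck}, the increment $0.26$ in $P/T^4$ implies
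\be\label{lower}
\Lambda>90\,\alpha\,\Lambda_{\rm obs}.
\ee

To estimate the whole integral we use a mean-field plasma that can be solved parametrically. Let $\phi$ be the Higgs field and $y=\phi/T$, and take
\be
P=T^4\,\Pi(y)-\frac\lambda4(\phi^2-v^2)^2 ,
\ee
where $T^4\Pi$ is the pressure of ideal gases with masses $m_i=c_i\phi$. We use $v=246.2\GeV$ and $\lambda=0.1291$. The twelve top states have $c_t=0.6621$, corresponding to the running mass of $163\GeV$. The nine $W$ and $Z$ states are given their root mean square value $c_V=0.3418$. Other masses are neglected. In terms of
\be\label{D}
D(y)\equiv-\frac1y\frac{d\Pi}{dy}=\sum_i\frac{g_ic_i^2}{2\pi^2}\sum_{n\ge1}\epsilon_i^{n+1}\,\frac{x_iK_1(nx_i)}{n},\qquad x_i=c_iy,
\ee
stationarity in $\phi$ reads $\lambda(v^2-\phi^2)=T^2D$. Moreover $\rho-3P=\phi^2T^2D+\lambda(v^2-\phi^2)^2=v^2T^2D$. Hence
\be\label{param}
T=\frac{v}{\sqrt{y^2+D/\lambda}},\qquad \Delta=D\,\Big(y^2+\frac D\lambda\Big).
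\ee
Table \ref{tab} lists these functions. The model can be checked against the published thermodynamics in two ways. Its transition is at $v\sqrt{\lambda/D(0)}\approx160\GeV$.\footnote{The mean-field treatment turns the crossover into a very weak first-order step. This affects only $y\lesssim0.35$, which contributes less than one percent of the integral.} It also gives $\int\Delta\,d\ln T\approx0.27$ between $100$ and $140\GeV$, to be compared with the $0.26$ quoted above.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$y$ & 0.5 & 1 & 1.5 & 2 & 2.5 & 3 & 3.5 & 4\\ \hline
$D$ & 0.2782 & 0.2398 & 0.2010 & 0.1653 & 0.1342 & 0.1081 & 0.0867 & 0.0693\\
$\hat T=T/100\GeV$ & 1.588 & 1.456 & 1.262 & 1.071 & 0.912 & 0.785 & 0.685 & 0.605\\
$\Delta$ & 0.669 & 0.685 & 0.765 & 0.873 & 0.979 & 1.064 & 1.120 & 1.146\\
$B$ & 0.439 & 1.62 & 3.27 & 5.09 & 6.86 & 8.43 & 9.72 & 10.7\\
$|d\ln T/dy|$ & 0.092 & 0.243 & 0.317 & 0.330 & 0.313 & 0.286 & 0.259 & 0.235\\
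$\hat T^7\Delta B\,|d\ln T/dy|$ & 0.69 & 3.75 & 4.04 & 2.37 & 1.10 & 0.47 & 0.20 & 0.09
\end{tabular}
\end{ruledtabular}
\caption{The mean-field plasma, from the series \eqref{F} and \eqref{D} and the relations \eqref{param}. The last row is the integrand of $\int\Delta B\,\hat T^6d\hat T$ in the variable $y$. It vanishes at $y=0$.}
\label{tab}
\end{table}

The trapezoidal rule applied to the last row gives $6.33$, and the tail adds about $0.05$. With $P/T^4\approx11$ one has $\rho/T^4\approx34$ and $3c_s^2\approx0.98$, so $\gamma\approx16.5$ to a few percent over the relevant range. Equation \eqref{sum} then gives
\be\label{value}
\Lambda\approx\frac{64\times6.4}{16.5}\,\alpha\,\frac{(100\GeV)^7}{m_p^5}\approx2\times10^3\,\alpha\,\Lambda_{\rm obs},
\ee
and the observed value requires $\alpha\approx5\times10^{-4}$. We expect the omitted radiative corrections to shift this by a few tens of percent, although we have not bounded them.

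Most of the difference from \cite{PS} comes from the cutoff used there. The integral was stopped at $T=2m_t(T)$, which for a transition at $100\GeV$ keeps only the range $96$--$100\GeV$. At that point the top quarks are still abundant, since $F_-(1/2)/F_-(0)=0.92$. We also find that the $W$ and $Z$ bosons supply more than a third of $B$, and hence of $\Lambda$.

The same table gives the size of the remaining fluctuations. With $a\approx a_{100}/\hat T$,
\be
\int a\,|T\Gamma_T-\Gamma|\,dt\approx a_{100}\,\Lambda\;\frac{\int\hat T^{-2}\,|d(\hat T^8\Delta B)|}{6.4}\approx5\,a_{100}\,\Lambda ,
\ee
where $a_{100}\approx8\times10^{-16}$ if $a=1$ today. The exponent $M$ is of order $4\Lambda/\bR$ at the electroweak epoch, about $10^{-54}$. The condition $w\ge0$ holds until the dark energy cancels the radiation pressure, at $a_1\approx0.07$. The plasma is within a few percent of pure radiation, so we may combine \eqref{decay} with \eqref{rad} to obtain
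\be\label{smooth}
\Big|\frac{\delta\Lambda}{\Lambda}\Big|_{\rm today}\lesssim3\times10^{-13}\,|\zeta|
\ee
at every wavelength. For the observed primordial amplitude this is of order $10^{-17}$.

Several things remain assumed. Neither the force \eqref{force} nor the condition \eqref{nowork} has been derived from quantum gravity, and the vanishing of $\Lambda_*$ is unexplained, as it was before. The reaction acts wherever $\Lambda$ varies, so it needs matter to act on, and our equations do not cover exactly empty regions. The existence result is local in time, and the decay estimate is linear in the perturbations.

Within these limits the friction mechanism can operate in a universe with structure, and what it leaves behind is uniform to very high accuracy. The agreement with observation for $\alpha\approx1$ does not survive, as \eqref{lower} already shows. The electroweak scale still accounts for all but about three of the 120 orders of magnitude, and a microscopic theory now has a definite coupling to explain.

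There is a precedent for the repair made here. Amp\`ere's law was consistent only for steady currents, and the term Maxwell added to remove that restriction brought waves with it. The diffusion law was consistent only for a uniform plasma, and lifting the restriction again produces waves. In an expanding universe these waves carry away the inhomogeneity of the source and leave only its average.

\end{document}
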